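\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introconjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\fs}[1]{\operatorname{Fuk}^{\rightharpoonup}(#1)}

\title[Non-Fano toric HMS from intersection numbers]{Non-Fano Toric Homological Mirror Symmetry from Intersection Numbers}
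\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballard, Diemer, Favero, Katzarkov and Kerr proved Homological Mirror Symmetry, compatibly with a run of the Mori program, for a toric blow-up of $\PP^2$ whose anticanonical bundle is not nef. They did so by computing an $A_\infty$-algebra on each side.

We give a short proof in which the only products computed are those of $\PP^2$. Intersection numbers of curves force each further thimble to be attached along a skyscraper sheaf, and Orlov's blow-up formula then rebuilds the surface.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AKO}, Auroux, Katzarkov and Orlov found that the Hori--Vafa mirror of the Hirzebruch surface $\FF_n$, $n\ge3$, has more critical points than the derived category calls for. The surplus escapes to infinity as a coefficient degenerates, and the critical points that stay behind give the correct category.

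Ballard, Diemer, Favero, Katzarkov and Kerr \cite{BDFKK} placed this example within the Mori program. A straight line run of the toric Mori program gives a semi-orthogonal decomposition of the derived category \cite{BFK}. It also gives a maximal degeneration of the mirror, which sorts the critical values into annuli and so decomposes the Fukaya--Seidel category \cite{DKK}.

\begin{introconjecture}[\cite{BDFKK}]\label{conj}
For every straight line run on a projective toric DM stack, there is an equivalence between these two categories which matches the two decompositions term by term.
\end{introconjecture}

The main theorem of \cite{BDFKK} is the following case. Let $X$ be the toric surface with rays
\[
(-1,-1),\ (1,0),\ (0,1),\ (1,1),\ (1,2),\ (2,1)
\]
and corresponding divisors $D_0,\dots,D_5$. It is the blow-up of $\FF_1$ at two points of the exceptional curve. Since $D_3^2=-3$, the divisor $-K_X$ is not nef. Put $H=D_0$ and $E=D_3+D_4+D_5$. The line $15H-4E-2D_4-D_5+tK_X$ is a run which contracts $D_5$, $D_4$, $D_3$ and finally $\PP^2$, at $t=1,2,4,5$. The exceptional collection attached to this run in \cite[\S5.2]{BDFKK} is
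\[
(E_0,\dots,E_5)=\bigl(\cO(-2H),\ \cO(-H),\ \cO,\ \cO_E,\ \cO_{D_4},\ \cO_{D_5}\bigr).
\]

After rescaling the variables and the target, the mirror potential on $(\C^*)^2$ is
\[
w=\frac{a^3}{xy}+x+y+xy+b\,xy^2+c\,x^2y,
\]
and the maximal degeneration belonging to the run is $a,\,b,\,c/b\to0$. The coefficients near this limit form a connected set, so we take them to be positive. There are seven critical values,
\begin{equation}\label{eq:values}
\lambda_{2-k}\sim3a\,e^{-2\pi ik/3}\ \ (k=0,1,2),\quad
\lambda_3\sim-1,\quad \lambda_4\sim-\frac1b,\quad \lambda_5\sim-\frac1c,\quad \lambda_6\sim\frac1{27bc}.
\end{equation}
The last one is the surplus. The mirror of $X$ is the part of $w$ over the disc $|\lambda|\le2/c$, and we write $\fs w$ for the derived Fukaya--Seidel category of this part.

The vanishing paths adapted to the annuli (the radar screen) start at $2/c$. The path to $\lambda_j$ follows the positive real axis until it is just outside the circle $|\lambda|=|\lambda_j|$, turns about the origin, and ends radially. The angles of turning are
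\[
-4\pi/3,\ -2\pi/3,\ 0,\ \pi,\ \pi,\ \pi\qquad\text{for } j=0,\dots,5 .
\]
Pushed slightly apart, these paths form a distinguished basis. Let $L_0,\dots,L_5$ be its vanishing cycles and $\Delta_0,\dots,\Delta_5$ the corresponding objects of $\fs w$.

\begin{introtheorem}\label{main}
If $a$, $b$ and $c/b$ are sufficiently small, there is an equivalence
\[
\fs w\longrightarrow\dbcoh X
\]
taking each $\Delta_j$ to a shift of $E_j$. Thus Conjecture~\ref{conj} holds for this run, and $X$ satisfies Homological Mirror Symmetry.
\end{introtheorem}

The proof in \cite{BDFKK} draws the six cycles on the fiber and counts triangles and quadrilaterals. It compares the result with a minimal $A_\infty$-model for the $E_j$, which is found by homological perturbation and has $m_3\ne0$.

We compute no product involving $L_3$, $L_4$ or $L_5$, and no $A_\infty$-structure on the $B$-side. Each new thimble is attached to the earlier ones along some object $P$ of the category they generate. The dimension of $\Hom^*(\omega^k,P)$ is an intersection number of two curves, and a planar model shows that it is $1$ for all $k$. On a del Pezzo surface only a skyscraper sheaf has this property, and attaching an exceptional object along a skyscraper sheaf is blowing up. Four more intersection numbers locate the points.

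\subsection{Relation with other work}

The case of $\PP^2$ is due to Seidel \cite{SeiMore} over $\Z/2$ and to \cite{AKO} over $\C$. We repeat the short computation because we need it for a different basis. The closest precursor of our induction is Kerr's work on weighted blow-ups \cite{Ker08} and on circuits \cite{Ker17}. It matches the individual components of the two decompositions, and does not treat the morphisms between them.

Hacking and Keating \cite{HK} proved Homological Mirror Symmetry for log Calabi--Yau surfaces, $X$ among them, and Simeonov \cite{Sim} extended this to orbifolds. They build an abstract Lefschetz fibration from an exceptional collection and appeal to mirror symmetry for its fiber, which for punctured tori is due to Lekili and Polishchuk \cite{LP}. For general toric varieties and other models of the $A$-side, see \cite{Abo,HH}. We work with $w$ itself and use none of these theorems. From \cite{BDFKK,BFK,DKK} we take only the formulation of the problem.

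Several ideas are borrowed. That monodromy acts as the Serre functor goes back to Kontsevich and Seidel, and that the positive real locus is mirror to $\cO$ goes back at least to \cite{HIV}. Recognizing points by means of the Serre functor is an idea of Bondal and Orlov \cite{BO}. Gluing categories along a module is standard, see \cite{KL}. The limits in Section~\ref{sec:limits} are the circuit potentials of \cite{DKK}, and the curves in Section~\ref{sec:plane} are the twisted longitudes of \cite{LP,HK}.

\subsection{Outline}

Section~\ref{sec:background} expresses dimensions of morphism spaces as intersection numbers. Section~\ref{sec:B} shows how to recognize a point and a blow-up. Section~\ref{sec:A} contains the geometry of $w$, and Section~\ref{sec:proof} proves Theorem~\ref{main}.

\section{Background}\label{sec:background}

We work over $\C$. Triangulated categories are enhanced, and equivalences respect the enhancements.

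\subsection{Floer cohomology of vanishing cycles}\label{sec:floer}

Let $L_0,\dots,L_n$ be the vanishing cycles, in a smooth fiber $F$ of $w$, of a distinguished basis of paths ordered clockwise at the base point. They are exact curves, graded by means of the residue of $dx\wedge dy/xy$. Each carries the nontrivial spin structure, recorded by a marked point. The Fukaya--Seidel category is the derived category of the directed $A_\infty$-category on these curves \cite{SeiBook}. It has a full exceptional collection $\Delta_0,\dots,\Delta_n$ with $\Hom^*(\Delta_i,\Delta_j)=HF^*(L_i,L_j)$ for $i<j$.

Floer theory in a surface is combinatorial; see \cite[\S13b]{SeiBook}, \cite[\S7]{SeiGenus} and \cite[\S9]{dSRS}. It depends only on the isotopy classes of the curves, and not on the Liouville form. The product counts immersed triangles. A triangle whose corners have degree zero has sign $(-1)^s$, where $s$ is the number of times its boundary passes a marked point. For non-isotopic curves, $\dim HF^*(L,L')$ is the geometric intersection number $\iota(L,L')$. This number is attained by transverse representatives that bound no bigon.

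Two cycles of a distinguished basis are never isotopic. Otherwise their thimbles would glue to a sphere of self-intersection $-2$, whereas $(\C^*)^2$ is aspherical. So for every distinguished basis,
\begin{equation}\label{eq:rank}
\dim\Hom^*(\Delta_i,\Delta_j)=\iota(L_i,L_j)\qquad(i<j).
\end{equation}

\subsection{Mutations and monodromy}

Write $\tau_L$ for the right-handed Dehn twist in $L$.

\begin{theorem}[Seidel {\cite[\S\S17--18]{SeiBook}}]\label{thm:hurwitz}
Change a distinguished basis by the Hurwitz move $(L_j,L_{j+1})\mapsto(\tau_{L_j}L_{j+1},L_j)$. Then the new derived category is equivalent to the old one. Under this equivalence the new exceptional collection is, up to shifts, the old one with $\Delta_{j+1}$ mutated to the left through $\Delta_j$.
\end{theorem}

Let $\cF_m=\langle\Delta_0,\dots,\Delta_m\rangle$, and let $S_m$ be its Serre functor. Let $\mu_m=\tau_{L_0}\cdots\tau_{L_m}$ be the monodromy around the first $m+1$ critical values.

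\begin{lemma}\label{lem:serre}
\leavevmode
\begin{enumerate}
\item If $i\le m<j$ and $k\ge0$, then $\dim\Hom^*(S_m^k\Delta_i,\Delta_j)=\iota(\mu_m^kL_i,L_j)$.
\item If $\Delta'$ is the left mutation of $\Delta_{m+1}$ through $\cF_m$ and $j>m+1$, then $\dim\Hom^*(\Delta',\Delta_j)=\iota(\mu_mL_{m+1},L_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $L_m$ to the front by Hurwitz moves. It becomes $\mu_mL_m$, while $\mu_m$ and $\cF_m$ are unchanged. The object $\Delta_m$ is mutated through $\Delta_{m-1},\dots,\Delta_0$, so it becomes a shift of $S_m\Delta_m$ \cite{Bon}. Doing this $k(m+1)$ times applies $\mu_m^k$ to the first $m+1$ cycles and $S_m^k$ to the first $m+1$ objects. Now \eqref{eq:rank} gives a). For b), move $L_{m+1}$ to the front instead.
\end{proof}

\section{The $B$-side}\label{sec:B}

In this section $Z$ is a smooth projective surface.

\subsection{Recognizing a point}

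\begin{lemma}\label{lem:point}
Suppose that $\omega_Z^{-1}$ is ample. If $P\in\dbcoh Z$ has $\dim\Hom^*(\omega_Z^k,P)=1$ for all $k\gg0$, then $P$ is a shift of a skyscraper sheaf $\cO_p$.
\end{lemma}

\begin{proof}
Let $M$ be the direct sum of the cohomology sheaves of $P$. By Serre vanishing, the given dimension is $h^0(M\otimes\omega_Z^{-k})$ for $k\gg0$. Hence $M$ has Hilbert polynomial $1$, and so has length one.
\end{proof}

\subsection{Recognizing a blow-up}

Let $\mathcal B\subset\mathcal T$ be an admissible subcategory. The \textbf{projection} of $G\in\mathcal T$ to $\mathcal B$ is the object $P\in\mathcal B$ representing $\Hom(-,G)$ on $\mathcal B$. The cone of $P\to G$ is the left mutation of $G$ through $\mathcal B$.

\begin{lemma}\label{lem:blowup}
Let $\mathcal T=\langle\mathcal B,G_1,\dots,G_r\rangle$, where $\mathcal B$ has a full exceptional collection and the $G_i$ are mutually orthogonal exceptional objects. Suppose that an equivalence $\Phi:\mathcal B\to\dbcoh Z$ takes the projections of the $G_i$ to shifts of skyscraper sheaves at distinct points $p_i$. Let $\pi:\widetilde Z\to Z$ be the blow-up of these points, with exceptional curves $C_i$. Then $\pi^*\Phi$ extends to an equivalence $\mathcal T\to\dbcoh{\widetilde Z}$ taking $G_i$ to a shift of $\cO_{C_i}$.
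\end{lemma}

\begin{proof}
Let $A$ be the directed $A_\infty$-category on the exceptional collection of $\mathcal B$. Then $\mathcal T$ is the derived category of the directed $A_\infty$-category obtained by adjoining the $G_i$ to $A$. In it we may replace the acyclic complexes $\hom(G_i,G_j)$, $i\ne j$, by zero. The data that remain are exactly $A$ and the $A$-modules $\hom(-,G_i)$, and quasi-isomorphic modules give quasi-isomorphic categories. These modules are represented by the projections of the $G_i$. Therefore $\mathcal T$, with its objects $G_i$, is determined by $\mathcal B$ and those projections. After shifting the $G_i$, we may assume that $\Phi$ takes the projections to the $\cO_{p_i}$.

Orlov's formula \cite{Orl} says that $\pi^*$ is fully faithful and that
\[
\dbcoh{\widetilde Z}=\langle\pi^*\dbcoh Z,\ \cO_{C_1},\dots,\cO_{C_r}\rangle .
\]
The $\cO_{C_i}$ are mutually orthogonal and exceptional, and their projections are $\pi^*\pi_*\cO_{C_i}=\pi^*\cO_{p_i}$. So the two categories are determined by the same data.
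\end{proof}

\section{The $A$-side}\label{sec:A}

\subsection{Degenerations of the potential}\label{sec:limits}

The Newton polygon of $w$ is a pentagon of normalized area $7$, with primitive edges and with $0$ in its interior. The closure of every fiber therefore meets the toric boundary transversally in five points, and the smooth fibers $w^{-1}(\lambda)$ form a bundle as $\lambda$ and $a,b,c\neq0$ vary. By Kouchnirenko's theorem \cite{Kou}, the number of critical points, with multiplicity, is the normalized area.

As $a,b,c\to0$ we have the following limits, uniformly on compact subsets of $(\C^*)^2$.
\[
\begin{array}{l|l|l|l}
\text{rescaling}&\text{limit}&\text{critical points}&\text{values}\\ \hline
a^{-1}w(ax,ay)&x+y+1/xy&(\zeta,\zeta),\ \zeta^3=1&3\zeta\\
w(x,y)&x+y+xy&(-1,-1)&-1\\
b\,w(x,y/b)&y+xy+xy^2&(1,-1)&-1\\
c\,w(x/c,y)&x+xy+x^2y&(-1,1)&-1\\
bc\,w(x/c,y/b)&xy(1+x+y)&(-1/3,-1/3)&1/27
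\end{array}
\]
These critical points are nondegenerate, so they persist, and the real ones stay real. This accounts for all seven critical points of $w$ and proves \eqref{eq:values}.

Vanishing cycles persist as well. Suppose that holomorphic functions $f_t$ converge to $f$ on compact sets. Take a thimble of $f$, by which we mean a disc swept out by circles in the fibers over a path, shrinking to a nondegenerate critical point and meeting no other. Then $f_t$ has a nearby thimble whose boundary is $C^1$-close to the given one. This follows from the Morse lemma with parameters near the critical point, and from the implicit function theorem on the rest of the compact disc.

We identify all fibers over the interval $(\lambda_2,\lambda_6)$ with $F$. On $\R_{>0}^2$ the function $w$ is proper, and strictly convex in logarithmic coordinates, with minimum $\lambda_2$. Its sublevel sets there are thimbles, so
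\begin{equation}\label{eq:oval}
L_2=w^{-1}(\lambda)\cap\R_{>0}^2\qquad(\lambda_2<\lambda<\lambda_6).
\end{equation}

\subsection{The outer vanishing cycles}

Consider the model
\[
f=y+x\,p(y),
\]
where $p$ is a polynomial with simple roots. A root $r\neq0$ gives a nondegenerate critical point $(-1/p'(r),r)$ with value $r$. If $\lambda\,p(\lambda)\ne0$, then $x=(\lambda-y)/p(y)$ on $f^{-1}(\lambda)$. So this fiber is the $y$-plane punctured at $0$, at $\lambda$, and at the roots of $p$.

\begin{lemma}\label{lem:model}
Let $\gamma$ be an embedded path from $\lambda$ to $r$ which avoids $0$ and the other roots. Then $f$ has a thimble over $\gamma$, and its vanishing cycle is the boundary of a thin neighborhood of $\gamma$ in the $y$-plane.
\end{lemma}

\begin{proof}
Over each point $\lambda'$ of $\gamma$, take a thin loop around the part of $\gamma$ from $\lambda'$ to $r$. When $\lambda'$ is near $r$ we may use the circle $|y-r|=|\lambda'-r|^{1/2}$. These circles are essential in their fibers and converge to the critical point, so they are its vanishing cycles.
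\end{proof}

\begin{proposition}\label{prop:numbers}
For every $k\in\Z$:
\begin{enumerate}
\item $\iota(\mu_2^kL_2,L_3)=\iota(\mu_3^kL_2,L_4)=\iota(\mu_3^kL_2,L_5)=1$;
\item $\iota(L_3,L_4)=\iota(L_3,L_5)=2$;
\item $\iota(\mu_3^kL_4,L_5)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $\mu_2$ and $\mu_3$ are the monodromies along $|\lambda|=1/2$ and $|\lambda|=2$. The cycles $L_3,L_4,L_5$ vanish at their critical points along paths in the region $\operatorname{Im}\lambda>0$, $|\lambda|>1/2$, which contains no critical value. These descriptions make sense for all $(a,b,c)$ in a small cube $(0,\delta)^3$. In particular $\lambda_4$ and $\lambda_5$ may pass through each other, since they stay real and their critical points stay distinct. So the intersection numbers are constant on the cube, and for each fixed $k$ we may compute them anywhere in it. Exchanging $(x,b)$ with $(y,c)$ exchanges $L_4$ with $L_5$, so in a) and b) we need not consider $L_5$.

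a) Fix $b$ and let $a,c\to0$. Then $w$ converges to the model with $p=1+y+by^2$, whose roots $r_3\approx-1$ and $r_4\approx-1/b$ are the limits of $\lambda_3$ and $\lambda_4$. The curve $\mu_2^{-k}L_3$ is the vanishing cycle of an outward spiral from $\lambda=1/2$ to $r_3$. Likewise $\mu_3^{-k}L_4$ is that of an outward spiral from $\lambda=2$ to $r_4$. In both cases the positive real part of $f^{-1}(\lambda)$ is the interval $0<y<\lambda$, and the spiral lies in $|y|\geq\lambda$. The thin loop around the spiral therefore crosses this interval exactly once, transversally. As $w$ is real, the same holds for the nearby loop and the positive real part of $w^{-1}(\lambda)$, which is $L_2$ by \eqref{eq:oval}.

b) In the same limit, join $\lambda=2$ to $r_3$ and to $r_4$ by paths in the upper half-plane that meet only at $\lambda$. The loops around them can be chosen to cross at two points and to bound discs whose intersection is a small disc around $\lambda$. The function $x=(\lambda-y)/p(y)$ has winding number $0$ along each loop, and $1$ around the small disc. Hence it has winding number $\pm1$ along every closed path that goes from one crossing to the other on $L_3$ and returns on $L_4$. No such path is contractible in $(\C^*)^2$, so $L_3$ and $L_4$ bound no bigon in $F$.

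c) Let $b=c\to0$. Then $b\,w(x,y/b)$ converges to the model with $p=y+y^2$. After this rescaling, $\mu_3^kL_4$ is the vanishing cycle of a fixed spiral from $1/2$ to $-1$, so it converges to a loop in $(\C^*)^2$. In the original coordinates, $x$ stays bounded on this curve while $y\to\infty$. Thus for small $b$ it lies in the part $|x|<|y|$ of the fiber over $1/(2b)$. By symmetry $L_5$ lies in the part $|x|>|y|$ of the same fiber.
\end{proof}

\subsection{The inner vanishing cycles}\label{sec:plane}

\begin{proposition}[cf.\ \cite{SeiMore,AKO}]\label{prop:plane}
For suitable gradings there is an equivalence $\cF_2\to\dbcoh{\PP^2}$ taking $\Delta_0,\Delta_1,\Delta_2$ to $\cO(-2),\cO(-1),\cO$.
\end{proposition}

\begin{proof}
Use the first limit in the table. The curves $L_0,L_1,L_2$ lie in a three-holed torus in $F$ which approximates a fiber of $x+y+1/xy$. Its boundary circles are not contractible in $(\C^*)^2$. So it is $\pi_1$-injective in $F$ and contains every polygon bounded by these curves, and we may compute in the limit.

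Dividing $x$ and $y$ by $\lambda$ turns the fiber over $\lambda$ into the curve $xy(1-x-y)=q$, where $q=\lambda^{-3}$. At $q=0$ this is a triangle of lines. By the Picard--Lefschetz formula, the monodromy $\tau$ around $q=0$ is the product of the Dehn twists in three disjoint circles, one for each node. They cut the fiber into three once-punctured annuli. The oval $L_2$ approximates the real triangle and crosses each circle once. Returning along the path for $L_{2-k}$ takes $q$ clockwise $k$ times around $0$, so $L_{2-k}=\tau^{-k}L_2$. We can therefore identify the fiber with
\[
\{(t,\theta)\in\R/3\Z\times\R/\Z\}\smallsetminus\{(i,\tfrac12):i\in\Z\},\qquad\text{with}\quad L_{2-k}=\{\theta=kt\}.
\]

The intersection points are $u_i\in L_0\cap L_1$ and $v_i\in L_1\cap L_2$ at $(i,0)$ for $i\in\Z/3\Z$, and $z_h\in L_0\cap L_2$ at $(h,0)$ for $h\in\frac12\Z/3\Z$. Translate $L_2$ slightly to remove the triple points. Immersed triangles lift to straight triangles in $\R^2$, whose sides occur in the counterclockwise order $L_0,L_1,L_2$. The one with corners $u_i,v_j$, where $i,j\in\Z$, has third corner $z_{(i+j)/2}$. It misses the punctures if $|i-j|\le1$, and otherwise contains one at $t=j\pm1$. So there are nine triangles. The only relation among the three homology classes, $L_0-2L_1+L_2$, bounds the difference between the triangles with $j=i+1$ and those with $j=i-1$. Giving these equal areas, we can make all three curves exact.

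The grading comes from a holomorphic form on the closed torus, so it is homotopic to the flat one. We may thus give all $u_i$ and $v_j$ degree zero, and then the $z_h$ have degree zero too. Put the marked points on the circle $t=1/4$. The boundary of a triangle crosses this circle an even number of times, so all signs are positive. Hence $v_ju_i=v_iu_j$, and these six products form a basis of $HF^*(L_0,L_2)$. A directed category with three objects has no higher products. We have obtained the endomorphism algebra of $\cO(-2)\oplus\cO(-1)\oplus\cO$, whose derived category is $\dbcoh{\PP^2}$ by Beilinson's theorem \cite{Bei}.
\end{proof}

\section{Running the Mori program backwards}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\cF_2$ with $\dbcoh{\PP^2}$ by Proposition~\ref{prop:plane}. Since $\Delta_2=\cO$, the object $S_2^k\Delta_2$ is a shift of $\omega^k$. Let $P_3$ be the projection of $\Delta_3$ to $\cF_2$. Lemma~\ref{lem:serre}a) and Proposition~\ref{prop:numbers}a) give
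\[
\dim\Hom^*(\omega^k,P_3)=\iota(\mu_2^kL_2,L_3)=1\qquad(k\ge0).
\]
By Lemma~\ref{lem:point}, $P_3$ is a shifted skyscraper sheaf. Lemma~\ref{lem:blowup} now identifies $\cF_3$ with $\dbcoh{\FF_1}$. Here $\Delta_2$ is again $\cO$, and $\Delta_3$ is a shift of $\cO_C$, where $C$ is the exceptional curve.

Let $P_4,P_5$ be the projections of $\Delta_4,\Delta_5$ to $\cF_3$. As $\FF_1$ is del Pezzo, the same argument with $\mu_3$ shows that they are shifted skyscraper sheaves, at points $p_4,p_5\in\FF_1$. By \eqref{eq:rank} and Proposition~\ref{prop:numbers}b) we have $\Hom^*(\cO_C,\cO_{p_j})\ne0$ for $j=4,5$. So both points lie on $C$.

Next consider the mutation triangle $P_4\to\Delta_4\to\Delta'$. By \eqref{eq:rank}, Lemma~\ref{lem:serre}b) and Proposition~\ref{prop:numbers}c),
\[
\Hom^*(\Delta_4,\Delta_5)=0=\Hom^*(\Delta',\Delta_5).
\]
Thus $\Delta_4$ and $\Delta_5$ are orthogonal. Moreover $\Hom^*(P_4,P_5)=\Hom^*(P_4,\Delta_5)=0$, so $p_4\ne p_5$.

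Lemma~\ref{lem:blowup} therefore identifies $\fs w=\cF_5$ with the derived category of the blow-up of $\FF_1$ at $p_4$ and $p_5$. The automorphisms of $\FF_1$ induce all of $\operatorname{PGL}_2$ on $C$. Hence this blow-up is isomorphic to $X$, with $D_4$ over $p_4$ and $D_5$ over $p_5$. Up to shifts, $\Delta_4$ and $\Delta_5$ go to $\cO_{D_4}$ and $\cO_{D_5}$, while $\Delta_0,\dots,\Delta_3$ go to the pullbacks of $\cO(-2),\cO(-1),\cO,\cO_C$. These pullbacks are $E_0,\dots,E_3$.
\end{proof}

\begin{remark}
In \cite{BFK} the contribution of a wall is placed on the left. That convention corresponds to sending the last three paths through the lower half-plane. By Theorem~\ref{thm:hurwitz}, the same equivalence takes the resulting basis, up to shifts, to
\[
\bigl(\cO_{D_5}(D_5),\ \cO_{D_4}(D_4),\ \cO_E(E),\ \cO(-2H),\ \cO(-H),\ \cO\bigr).
\]
\end{remark}

\end{document}
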